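# A power saving for the inversion index of tournaments

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous montrons qu'il existe $c>0$ tel que, pour $n$ assez grand, $n-n^c$ inversions suffisent à rendre acyclique tout tournoi à $n$ sommets. Nous déterminons aussi, à $O(\log n)$ près, l'indice d'inversion de presque tout tournoi.

**Abstract.** An inversion in a tournament reverses every arc inside a chosen set of vertices. We prove that there is $c>0$ such that, for large $n$, every tournament on $n$ vertices can be made acyclic by at most $n-n^c$ inversions. The best earlier bound was $n-\log_2(n+1)$. We also determine within $O(\log n)$ the number of inversions required by almost every tournament; it is $n-(1+o(1))\sqrt{2n\log_2 n}$.

## Abridged version

To *invert* a set of vertices of a tournament $T$ is to reverse the arcs with both ends in that set. The *inversion index* $i(T)$ is the least number of inversions that make $T$ acyclic, and $i(n)$ is its maximum on $n$ vertices. Logarithms are to base $2$.

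Belkhechine, Bouaziz, Boudabbous and Pouzet [6] proved that $\frac{n-1}2-\log n\le i(n)\le n-3$ for $n\geq4$. Alon, Powierski, Savery, Scott and Wilmer [2], and independently Aubian et al. [4], showed that $i(n)\sim n$. To our knowledge, their bounds
$$n-\sqrt{2n\log n}\ \le\ i(n)\ \le\ n-\log(n+1)\qquad(n\text{ large})$$
have remained the best, apart from lower-order terms on the left. We replace the logarithmic saving by a power of $n$.

**Theorem A.** *There is $c>0$ such that $i(n)\le n-n^c$ for all sufficiently large $n$.*

The lower bound comes from random tournaments, for which we show that it is asymptotically exact. Put
$$\kappa_n:=\sqrt{2\log(2^nn!)}=(1+o(1))\sqrt{2n\log n}.$$

**Theorem B.** *With probability tending to $1$, a uniformly random tournament $T$ on $n$ vertices satisfies $n-\kappa_n\le i(T)\le n-\kappa_n+11\log n$.*

One would like to prove that $i(n)=n-(1+o(1))\kappa_n$. We do not reach this: our exponent $c$ is very small.

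To prove Theorem A, we encode $T$ by a self-dual code and study its random minors. If $i(T)$ is close to $n$, these minors have little entropy per vertex (Section 4). Measured up to perturbations of low rank, the entropy per vertex drops by a constant factor when the size of the minor and the permitted rank change by suitable bounded factors (Section 6). Since it is bounded below (Section 5), this cannot continue over a polynomial range.

The use of ranks over $\mathbb F_2$ comes from [2, 4, 5, 6]. Our codes and their minors are close in spirit to Bouchet's isotropic systems [7], and [3] treats a related question on vertex-minors. We borrow the device of conditioning on a few exchangeable variables to make the others nearly independent (see [14]). Theorem A also relies on a recent consequence of the polynomial Freiman–Ruzsa theorem [9], taken from the preprints [8, 13] and stated below.

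## 1. Terminology

Vectors and matrices are over $\mathbb F_2$. We write $\mathbf 1$ for the all-one vector and $\mathbb F_2^I$ for the space of vectors supported on $I$. A *self-dual code* is a subspace $C=C^\perp$ of $\mathbb F_2^{2N}$. It contains $\mathbf 1$, and its *distance* is the least weight of a nonzero word.

For a matching $Y$ of the coordinates, $\langle Y\rangle$ is the span of the indicator vectors of its pairs. The *minor* $C/Y$ consists of the words of $C$ constant on each pair of $Y$, restricted to the unmatched coordinates. It is self-dual. For perfect matchings $P,Q$, the number of cycles of $P\cup Q$ is $\operatorname{cyc}(P,Q)=\dim(\langle P\rangle\cap\langle Q\rangle)$. The matching $P/Y$ joins the ends of the paths of $P\cup Y$. A *switch* replaces two pairs by two other pairs on the same four points.

Entropy and mutual information are denoted by $\mathbf H$ and $\mathbf I$. An object *costs* $b$ bits if its entropy, given what has already been described, is at most $b$. An outcome to which a known law assigns probability $\theta$ can be encoded in $\log(1/\theta)+1$ bits. In an exchangeable sequence, the entropy of a term given its predecessors is nonincreasing. Hence $r$ out of $r'$ terms carry at least a fraction $r/r'$ of their entropy (Han's inequality).

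We quote two results.

**(F1)** (Li and El Gamal [11, Theorem 2].) *Let $X,Z$ be finitely valued and let $d$ be a nonnegative function. There is $Z'$ with $\mathbb E\,d(X,Z')\le\mathbb E\,d(X,Z)$ and $\mathbf H(Z')\le \mathbf I(X;Z)+\log(\mathbf I(X;Z)+1)+6$.*

**(F2)** (Cohen and Zakharov [8]; Park [13] gives $L_\varepsilon=2^{320(1+\varepsilon)/\varepsilon}$.) *For each $\varepsilon>0$ there is $L_\varepsilon$ with the following property. If $X,X'$ are independent and identically distributed in $\mathbb F_2^n$, there is a subspace of dimension at most $L_\varepsilon\mathbf H(X)$ modulo which their images satisfy*
$$\mathbf H(\bar X+\bar X')\ge2\mathbf H(\bar X)-\varepsilon\mathbf H(X).$$

We also need a standard change-of-measure estimate, of the kind used in PAC-Bayesian bounds.

**Lemma 1.1.** *Let $f$ be a random function from a finite set to $[0,M]$, with mean $\bar f$, and let $\xi_1,\dots,\xi_t$ be random points of its domain. Suppose the law of $(f,\xi)$ has relative entropy at most $b$ with respect to a law under which, given $f$, the $\xi_l$ are a uniform sample, with or without replacement. Then each of $\mathbb E\bar f$ and $\mathbb E\frac1t\sum f(\xi_l)$ is at most twice the other plus $2Mb/t$.*

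*Proof.* Take $M=1$. On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. So under the reference law both $\exp(\sum f(\xi_l)-2t\bar f)$ and $\exp(t\bar f/2-\sum f(\xi_l))$ have expectation at most $1$; for sampling without replacement, use [10, Theorem 4]. The variational formula for relative entropy gives the result. ∎

In particular, the lemma applies when, given some data $\mathcal F$, the sample has density at most $2$ with respect to a uniform one, and $f$ is determined by $\mathcal F$ and a string of $b-1$ bits.

## 2. Self-dual codes and the inversion index

A *frame* is an enumeration $a_0,b_0,\dots,a_n,b_n$ of the coordinates. The pairs $\{a_i,b_i\}$ are its *sites*, and they form a perfect matching $Q$. The frame and the matching are *admissible* for $C$ if $C\cap\langle Q\rangle=\{0,\mathbf 1\}$. A word *splits* a site if it is not constant on it.

In an admissible frame, for each $i\ge1$ there is a unique $c^i\in C$ that vanishes at $a_0$ and splits exactly the sites $0$ and $i$. Put $G_{ij}:=c^i(a_j)$. Orthogonality gives $G_{ij}+G_{ji}=1$ for $i\ne j$. We call such a matrix, with arbitrary diagonal, a *tournament matrix*. Conversely, each tournament matrix defines a self-dual code $C(G)$, and
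$$\dim(C(G)\cap C(G'))=1+\operatorname{corank}(G+G').$$

Define the *defect*
$$\operatorname{df}(C,P):=\max_Q\big(\dim(C\cap\langle Q\rangle)-\operatorname{cyc}(P,Q)\big)\ge0,$$
where $Q$ ranges over perfect matchings. A switch between two cycles merges them and lowers the dimension by at most $1$. So the maximum is attained with $\operatorname{cyc}(P,Q)=1$.

Let $P$ be the matching of a frame, and suppose $\operatorname{cyc}(P,Q)=1$. Traverse the cycle starting with $a_0,b_0$. For the code $\langle Q\rangle$, the word $c^i$ is the indicator of the path from $b_0$ to the first coordinate of site $i$. Hence these codes are exactly the $C(B)$, where $B$ runs over the $2^nn!$ matrices of transitive tournaments.

Behague, Johnston, Morrison and Ogden [5] proved that, if $G$ is a matrix of $T$, then $i(T)$ exceeds $\min_B\operatorname{rank}(G+B)$ by $0$ or $1$. Thus:

**Proposition 2.1.** *If $G$ is a matrix of $T$, then $0\le i(T)-n+\operatorname{df}(C(G),P)\le1$.*

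By considering the matchings that extend $Y$, we obtain
$$\operatorname{df}(C,P)\ge\operatorname{df}(C/Y,P/Y)+\dim(C\cap\langle Y\rangle)-\#\{\text{cycles of }P\cup Y\}.\tag{1}$$

**Lemma 2.2.** *Let $n$ be large and $\operatorname{df}(C(G),P)\le k\le n^{0.05}$. There is a pair $(C',P')$ of defect at most $k$ such that $C'$ has length $2N\ge n$ and distance at least $N^{0.9}$.*

*Proof.* Suppose $P$ is admissible for the current code $C$, of length $2N$, and $x\in C$ is nonzero of weight less than $N^{0.9}$. Its support is not a union of pairs of $P$. It can therefore be matched without closing a cycle, by threading the pairs it contains on one path. Passing to this minor lowers the defect, by (1), and leaves $\dim(C\cap\langle P\rangle)=O(N^{0.9})$.

If this intersection contains $z\ne0,\mathbf1$, contract a pair $y$ on which $z$ is not constant. No cycle closes. Since $y\notin C+\langle P\rangle$, the dimension of the intersection drops by one. After $O(N^{0.9})$ such steps, $P$ is admissible again.

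There are at most $k$ rounds, and together they remove $o(n)$ coordinates. ∎

## 3. The index of a random tournament

**Lemma 3.1.** *There is $c_0>0$ such that the following holds for large $n$. Let $\mathcal B$ contain at least half of the transitive tournament matrices, let $G$ be a uniform tournament matrix with prescribed diagonal, and put $k=\lfloor\kappa_n-10\log n\rfloor$. With probability at least $c_0$, some $B\in\mathcal B$ satisfies $\operatorname{corank}(G+B)\ge k-1$.*

*Proof.* It suffices to obtain corank $k$ when the diagonal is uniform too. Indeed, adding the appropriate matrix $vv^{\mathsf T}$ corrects the diagonal and gives the required law.

Now $G+B$ is a uniform symmetric matrix. It vanishes on a given $k$-space with probability $2^{-kn+\binom k2}$. The number of $k$-spaces lies between $2^{k(n-k)}$ and $4\cdot2^{k(n-k)}$. A uniform symmetric matrix is invertible with probability at least $1/3$ [12]. Hence
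$$\tfrac13\,2^{-k(k+1)/2}\le\theta:=\Pr[\operatorname{corank}(G+B)\ge k]\le4\cdot2^{-k(k+1)/2}.\tag{2}$$

Suppose $\Delta=B+B'$ has rank $r>2k$. If the $k$-spaces $K,K'$ lie in the kernels of $G+B$ and $G+B'$, then $J=K\cap K'\subseteq\ker\Delta$ and $K^{\mathsf T}\Delta K'=0$. Put $j=\dim J$ and $h=k-j$. For independent uniform $h$-tuples $X,X'$ in $\mathbb F_2^n/J$, Fourier inversion gives
$$\Pr[X^{\mathsf T}\Delta X'=0]=2^{-h^2}\sum_{A\in\mathbb F_2^{h\times h}}2^{-r\operatorname{rank}A}\le2^{1-h^2}.$$
Each tuple is linearly independent with probability at least $1/4$. So there are $O(2^{j(n-r-j)+2h(n-k)-h^2})$ possible pairs $(K,K')$. Each occurs with probability at most $2^{-(2k-j)n+\binom{2k-j}2}$. Both coranks are therefore at least $k$ with probability
$$O\Big(\sum_j2^{-k(k+1)-j(r-2k)}\Big)=O(\theta^2).$$

If $r\le2k$, the matchings corresponding to $B$ and $B'$ differ in at most $4k$ pairs. Given $B$, this leaves at most $(2n+2)^{8k}\le\theta|\mathcal B|$ choices of $B'$. The number of successful $B$ thus has second moment $O(\theta^2|\mathcal B|^2)$, and Cauchy–Schwarz completes the proof. ∎

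*Proof of Theorem B.* The lower bound follows from Proposition 2.1 and a union bound, using (2) with $k=\lceil\kappa_n\rceil$. This is the argument of [2, 4].

For the upper bound, consider the walk that inverts a uniformly random set, studied in [1]. Its nontrivial eigenvalues are biases of Boolean polynomials of degree exactly two, so they are at most $1/2$. One step changes $i(T)$ by at most $1$. The Poincaré inequality therefore gives $\operatorname{Var}i(T)\le1$. By Lemma 3.1, $\mathbb E\,i(T)\le n-\kappa_n+10\log n+O(1)$, and Chebyshev's inequality concludes. ∎

## 4. Random minors of a code of small defect

Let $C$ be self-dual of length $2N$, with $N$ large. A perfect matching is *balanced* if every word of $C\setminus\{0,\mathbf1\}$ that splits at most $N^{0.1}$ of its pairs has weight within $3N^{0.8}$ of $N$.

**Lemma 4.1.** *Let $K$ be a set of $2i\le N^{0.1}$ coordinates and $Q$ a uniform perfect matching of the others.*

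*(a) If $K=\emptyset$, then $\mathbb E|C\cap\langle Q\rangle|=O(N^2)$, and $Q$ is admissible with probability at least $2^{-O(\log^2N)}$.*

*Suppose moreover that $C$ has distance at least $d=N^{0.9}$.*

*(b) If $K=\emptyset$, then $Q$ is balanced with probability at least $1-\exp(-N^{0.3})$.*

*(c) If $u+C$ has no word of weight at most $4i$, then $\Pr[u\in C+\langle Q\rangle]=O(N^22^{-i})$.*

*Proof.* Choose an information set $I_1$ of $C$. By self-duality, its complement $I_2$ is one too. Let $\mu_j$ be the law on $u+C$ under which the coordinates in $I_j$ are independent Bernoulli variables of parameter $p=h/(N-i)$.

A word of weight $2h$ that vanishes on $K$ lies in $\langle Q\rangle$ with probability
$$\binom{N-i}h\Big/\binom{2N-2i}{2h}\le(2N+1)p^h(1-p)^{N-i-h}.$$
So the expected number of words of weight $2h$ in $(u+C)\cap\langle Q\rangle$ is at most
$$(2N+1)(1-p)^{-i}\sum_{x_K=0}\sqrt{\mu_1(x)\mu_2(x)}.\tag{3}$$

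(a) The sum in (3) is at most $1$, which gives the expectation. Hence half of all matchings have $\dim(C\cap\langle Q\rangle)=O(\log N)$. Switching two pairs on which a word of the intersection takes different values lowers this dimension. These matchings are thus within $O(\log N)$ switches of an admissible one. Each matching has fewer than $N^2$ switches, and (a) follows.

For (b) and (c), first let $d/2\le2h\le2N-d/2$. Take any set of at most $N^{0.75}$ coordinates, and condition $\mu_1$ on those that lie in $I_1$. Every nonempty sum of the others equals a constant plus a sum of at least $d/2$ unconditioned coordinates of $I_1$. Its bias is at most $|1-2p|^{d/2}\le\exp(-N^{0.8}/5)$. So each pattern on these other coordinates has at most twice its uniform probability. The same holds for $\mu_2$.

If $|p-\frac12|\ge N^{-0.2}$, apply Cauchy–Schwarz within each pattern on $\ell=\lfloor N^{0.75}\rfloor$ coordinates of $I_2$. The sum in (3) is at most
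$$\sqrt2\,\big((\sqrt p+\sqrt{1-p})/\sqrt2\big)^\ell,$$
so (3) is at most $\exp(-N^{0.34})$. A union bound over $h$ and over the vectors $u$ of weight at most $N^{0.1}$ proves (b).

If $|p-\frac12|<N^{-0.2}$, then $\mu_j(x_K=0)=O(4^{-i})$, so (3) is $O(N2^{-i})$. Finally, at most two words of $u+C$ have weight outside $[d/2,2N-d/2]$. Under the hypothesis of (c), each lies in $\langle Q\rangle$ with probability at most $1/\binom{N-i}h\le2^{-i}$. ∎

From now on $C$ has distance at least $N^{0.9}$. We choose a small constant $\varepsilon$, then a large constant $\alpha$, and finally let $N$ be large. Constants in $O(\cdot)$ are absolute, and those in $O_\varepsilon(\cdot)$ depend only on $\varepsilon$. Put
$$q:=\lfloor N^{1/\alpha}\rfloor .$$

Choose a uniform admissible frame, with matching $Q$ and matrix $G$. Write $G_m$ for the leading $m\times m$ submatrix, which is the matrix of the minor on the sites $0,\dots,m$. The sites are exchangeable, and $Q$ is balanced with probability at least $1-\exp(-N^{1/4})$.

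Suppose $Q$ is balanced, $m\le q^{101}$ and $0\ne\lambda\in\mathbb F_2^m$. Applying the definition of balance to $\sum\lambda_ic^i$ gives
$$\big|\operatorname{mean}_p(-1)^{\lambda\cdot G_{[m],p}}\big|\le N^{-1/6},\tag{4}$$
where $p$ ranges over the sites beyond $m$, of which any $O(m)$ may be omitted. We shall also use that a sample of $O_\varepsilon(m)$ distinct sites has density at most $2$ with respect to independent sampling.

**Proposition 4.2.** *Suppose $\operatorname{df}(C,P)\le k$, where $k$ is an integer and $\log^3N\le k\le q^{0.1}$. Then $\mathbf H(G_m)\le k^7m$ for $q^{100}\le m\le q^{101}$.*

*Proof.* Fix $j\in[q^{49},q^{101}]$. Call $p\in(j,2j]$ *heavy* if the column $G_{[j],p}$ has conditional probability less than $2^{-k^6}$ given $G_{p-1}$. Let $r\in[k^3,2k^3]$ be prime and put $b=k^2r$. We claim that
$$\Pr[\text{at least }b\text{ sites are heavy}]\le1/j.\tag{5}$$

This suffices. By (5), the average of $\mathbf H(G_{[j],p}\mid G_{p-1})$ over $p\in(j,2j]$ is $O(k^6)$. These entropies are nonincreasing in $p$. Splitting a column into two halves gives $\mathbf H(G_p\mid G_{p-1})=O(k^6)$ for $p\in\{2j,2j+1\}$. The first $2q^{49}$ sites cost $o(m)$ bits.

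Let $p_1<\dots<p_b$ be the first $b$ heavy sites. Let $D_l$ be the minor on the sites $0,\dots,j,p_1,\dots,p_l$.

*The codes $D_l$ have large distance.* Consider a fixed minor on $J$ sites, and put $d=J^{0.9}$. A nonzero word of weight less than $d$ is a sum of fewer than $d$ words $c^i$, possibly plus $\mathbf1$. Given a balanced $Q$ and the sites this sum involves, it vanishes on each successive further site with probability at most $0.6$. So such a word exists with probability at most $J^{O(d)}0.6^{J-2d-1}\le2^{-J/2}$. We take a union bound over the positions of the heavy sites. Outside an event of probability $1/N$, Lemma 4.1(c) then applies to every $D_l$.

*The heavy sites carry an almost uniform tournament.* Permute the coordinates of the sites $0,\dots,j$, uniformly among the permutations that keep the frame admissible. This set of permutations depends only on $G_j$. The new frame is again uniform. Let $Q^*$ be its matching and $G^*$ its matrix.

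For $p=p_{l+1}$, consider the functional $\varphi:x\mapsto x(a_p)$ on $D_l$. The entries $G^*_{p_i,p}$, $i\le l$, determine $\varphi$ on the words that are constant on the new sites $1,\dots,j$. Suppose two candidates for $\varphi$ differ by the scalar product with $u$. If they give the same entries, then $u$ lies in the span of $D_l$ and the new sites $0,\dots,j$. By Lemma 4.1(a) and (c), this has probability at most $2^{-l+O(\log^2N)}$, unless $u+D_l$ has a word of weight at most $4b$. There are $2^{O(b\log N)}$ cosets of the latter kind, and each heavy candidate has probability less than $2^{-k^6}$.

Let $\theta_l$ be the conditional probability, given $G_{p-1}$ and the permutation, that $p$ is heavy and these $l$ entries take their actual values. We have shown that the mean of $\theta_l$ over the permutation is at most $2^{-l+O(\log^2N)}$. By Markov's inequality, for at least half of the permutations all the $\theta_l$ obey a bound of this form.

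Now fix the positions $p_1,\dots,p_b$ and a tournament on them. Exposing the columns in order, the probability that these occur and the bounds on the $\theta_l$ hold is at most
$$2^{-\binom b2+O(b\log^2N)}.\tag{6}$$

*Few tournaments can occur.* By Lemma 4.1(a), applied to $\langle P\rangle$ and to $C$, we have $\operatorname{cyc}(P,Q^*)\le k$ except with probability $1/N$. In that case, by (1), every minor obtained by contracting sites of the new frame has defect at most $2k$.

Identify the heavy sites with $[k^2]\times\mathbb F_r$. The graphs of affine functions give $r^2$ blocks of size $k^2$, any two of which share at most one site. Fix the diagonal, and fix the matching induced by $P$ on the heavy sites and site $0$. There are $2^{O(b\log b)}$ choices.

On a block together with site $0$, the matchings corresponding to transitive matrices form a fraction at least $1/(2k^2+1)$ of all matchings. By Lemma 4.1(a), half of them form $O(\log k)$ cycles with the induced matching. By Lemma 3.1, a uniform tournament on the block thus gives defect greater than $2k$ with probability at least $c_0$. The blocks share no arcs, so at most
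$$2^{\binom b2+O(b\log b)}(1-c_0)^{r^2}$$
tournaments can occur. Since $r^2\ge b\log^3N$, summing (6) over these tournaments and over the positions proves (5). ∎

## 5. Entropy up to low rank

Put $\rho:=q^3$ and $w:=q^{90}$. For matrices $X,Z$ of the same format, define
$$d(X,Z):=\min\Big\{\rho,\ \min_{I,J}\Big(\operatorname{rank}(X+Z)_{I^c,J^c}+\frac{|I|+|J|}w\Big)\Big\}.$$
We refer to the rows in $I$ and the columns in $J$ as *deleted*. This is a metric. It does not increase on passing to submatrices, and it is subadditive over blocks. If $d(X,Z)<\rho$, fewer than $q^{93}$ rows and columns are deleted.

An *$R$-approximation* of a random matrix $X$ is a random matrix $Z$ with $\mathbb E\,d(X,Z)\le R$. Let $h_R(X)$ be the minimum of $\mathbf I(X;Z)$ over these, and put
$$e(m,R):=h_R(G_m).$$
By (F1), some $R$-approximation has entropy at most $h_R(X)+O(\log q)$. Unless stated otherwise, an approximation is generated from the matrix it approximates, using fresh randomness.

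**Lemma 5.1.** *If $q^{100}\le m\le q^{101}$ and $R\le q^2$, then $e(m,R)\ge\frac1{100}m\log N$.*

*Proof.* Fix a matrix $z$. Consider the block formed by the first half of the rows and the second half of the columns. Suppose $d(G_m,z)<\rho$. Specify the deleted rows and columns and the positions of a column basis of what remains of $G_m+z$ in this block. There are $2^{O(m)}$ choices.

Given the basis columns, at least $m/3$ other columns must lie in prescribed affine spaces of dimension at most $2q^{93}$. By (4), an independently sampled column does so with probability at most $2N^{-1/6}$. Hence
$$\Pr[Q\text{ balanced},\ d(G_m,z)<\rho]\le2^{O(m)}N^{-m/18}.$$
An $R$-approximation $Z$ lies in a fixed set of size at most $2^{4\mathbf H(Z)}$ with probability at least $3/4$. It has $d(G_m,Z)<\rho$ with probability $1-o(1)$. So $\mathbf H(Z)\ge\frac1{72}m\log N-O(m)$, and (F1) concludes. ∎

In what follows,
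$$q^{100}\le m\le \tfrac13q^{101},\qquad \delta:=10^{-3},\qquad n_0:=\lfloor\delta m\rfloor,\qquad\tfrac1{100}\log N\le s\le q.$$
Since $\alpha$ is large, any cost $O_\varepsilon(m\log m)$ is at most $\varepsilon sm$.

The next lemma says that an approximation of a few random columns yields short descriptions of the others, modulo one small subspace.

**Lemma 5.2.** *Let $q\le R\le q^2$ and $\tau:=sm/(wR)$, so that $q^8\le\tau\le q^{11}$. Let $Y$ be a random matrix with at most $3m$ rows and between $2n_0$ and $N$ columns. Let $X$ consist of $n_0$ distinct columns, chosen uniformly and independently of $Y$. Let $Z$ be an $R$-approximation of $X$, arbitrarily correlated with these data, with $\mathbf H(Z)\le4sm$.*

*From these data and fresh randomness one can construct a variable $\sigma$, a set $\Lambda$ of at most $2^{2\tau+1}$ vectors determined by $\sigma$, a subspace $V$, a set $I$ of rows, and a vector $x_p\in\Lambda$ for each column $p$ outside $X$, with the following properties. Call $p$ **exceptional** if $Y_p+x_p\notin V+\mathbb F_2^I$, and let $\beta$ be the proportion of exceptional columns.*

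1. $\mathbf H(\sigma\mid Z)=O(m\log m)$.
2. $\mathbf H(x_p\mid\sigma)=O(s)$ *for a uniform $p$.*
3. *The variable $D:=\min\{\rho,\ \dim V+(|I|+\beta m)/w\}$ satisfies $\mathbb ED=O(R)$.*

*Proof.* If $d(X,Z)<\rho$, let $I,J$ realize this distance. Otherwise let $I=\emptyset$ and let $J$ contain all positions of $X$. Colour the rows outside $I$ independently and uniformly with two colours. We restrict all vectors to one colour class $S'$, and combine the two classes at the end.

*A first list.* Let $B$ index a basis of the columns of $X+Z$ outside $J$. For $p\notin J$ there is $\lambda_p\in\mathbb F_2^B$ with
$$u_p:=X_p+X_B\lambda_p=Z_p+Z_B\lambda_p.$$
Put $u_p=0$ for $p\in J$. Let $\sigma_1$ consist of $S'$ and the values $u_p$ at $q^{70}$ independent uniform positions. Then $\mathbf H(\sigma_1\mid Z)=O(m)$. By exchangeability, $\mathbf H(u_p\mid\sigma_1)=O(q^{32})$ for a further uniform position $p$.

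Let $\Lambda_0$ be the set of values whose conditional probability is at least $2^{-q^{50}}$. Call a position *bad* if $p\in J$ or $u_p\notin\Lambda_0$, and *good* otherwise. On average there are $O(q^{83})$ bad positions outside $J$.

Declare *failure* if more than $n_0/4$ positions are bad. This has probability $O(R/\rho)$. The number of bad positions, counted as zero on failure, has expectation $O(wR)$.

*A shorter description.* Let $u'$ be a conditionally independent copy of $(u_p)_{p\text{ good}}$, given $Z,\sigma_1,B$ and the bad set. Let $V_1$ be spanned by the vectors $u_p+u'_p$ and by $(\Lambda_0+\Lambda_0)\cap\operatorname{span}X_B$. The former lie in $\operatorname{span}Z_B$, so $\dim V_1\le2|B|$. Given $\sigma_1$, the space $V_1$ is specified by $O(q^{53})$ bits.

The two copies agree modulo $V_1$, and conditioning on $V_1$ raises their mutual information by $O(q^{53})$. Hence $\sigma_1$, $V_1$ and all the good classes $u_p+V_1$ together cost $O(m)$ bits given $Z$. Note also that a good class is the class of any element of $\Lambda_0\cap(X_p+\operatorname{span}X_B)$.

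List the good positions in random order, and call the first $\lfloor n_0/2\rfloor$ *pinned*. Let $\sigma$ consist of $\sigma_1$, $V_1$ and the sequence of pinned classes. On failure, $\sigma$ records only the failure, and the pinned positions are chosen uniformly. Property 1 holds.

Let $\nu$ be the conditional law of the next class given $\sigma$. By exchangeability, its entropy is $O(sm)/\lfloor n_0/2\rfloor=O(s)$ on average. For a column $y$, define
$$f(y):=\min\Big\{\tau,\ \min_{u\in y+\operatorname{span}X_B}\log\frac1{\nu(u+V_1)}\Big\},$$
with $f=0$ on failure. The mean of $f$ over the unpinned columns of $X$ has expectation $O(s+\tau wR/m)=O(s)$.

*Passing to the other columns.* The function $f$ is determined by $Y$, $S'$, the pinned columns, and a string of $O(q^{74})$ bits. The string records whether failure occurs, the indices in $Y$ of $B$ and of the $q^{70}$ sampled columns, the vectors $\lambda_p$ of the latter and their membership of $J$, and $V_1$.

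Compare with the law in which $S'$, the pinned positions and this string are uniform and independent of everything else. In relative entropy:

- the choice of $S'$ costs $\mathbb E|I|$;
- the pinned positions cost at most $2$ bits per bad position, and nothing on failure;
- the string costs its length.

The total is $O(wR)$. By Lemma 1.1, the mean of $f$ over all unpinned columns of $Y$ has expectation $O(s)$. So does its mean over the columns outside $X$.

If neither colour fails and $f(Y_p)<\tau$ for both, let $x_p$ concatenate fixed representatives of the two minimizing classes. Otherwise let $x_p=0$. Take $\sigma$ for both colours together, and let $V$ be the direct sum of the two spaces $V_1+\operatorname{span}X_B$.

There are at most $2^{2\tau}+1$ possible vectors $x_p$, and property 2 follows from the bound on $f$. By Markov's inequality, $\beta$, counted as zero on failure, has expectation $O(s/\tau)=O(wR/m)$. This gives property 3. ∎

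## 6. Switches, entropy and the maximum index

Put $t:=\lfloor0.95m\rfloor$, $S:=[m]$ and $\Sigma:=[m+2t]$. We first show that two minors of size about $m$ nearly determine the block $G_{S,\Sigma}$.

**Lemma 6.1.** *Suppose $q\le R\le q^{3/2}$ and $e(m+n_0,R)\le(1+2\delta)sm$. Then $G_{S,\Sigma}$ has an $O_\varepsilon(R)$-approximation of entropy at most $(2+4\delta+O(\varepsilon))sm$.*

*Proof.* Let $Z$ be an $R$-approximation of $G_{m+n_0}$ given by (F1). Apply Lemma 5.2 to the columns $G_{S,p}$ of all sites beyond $m$, listed in an order that does not depend on their positions in the frame. The sample $X$ comes from the sites $m+1,\dots,m+n_0$.

Let $\mathcal F$ consist of the set of oriented sites, the identities of the sites $0,\dots,m+n_0$, and everything constructed so far. Given $\mathcal F$, the other sites come in uniform order. Take $t$ disjoint pairs $(p_l,p'_l)$ of them at fixed positions, and put
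$$\omega_l:=G_{S,p_l}+G_{S,p'_l},\qquad y_l:=x_{p_l}+x_{p'_l},\qquad W:=\operatorname{span}(\omega_l).$$
Write $\omega(J):=\sum_{l\in J}\omega_l$. Call $l$ *regular* if neither of its two sites is exceptional. By exchangeability, it suffices to approximate $G_m$ and these $2t$ columns.

We shall discard events of total probability $O_\varepsilon(R/\rho)$. On them we output the zero matrix, which adds $O_\varepsilon(R)$ to the expected distance. We begin by discarding the events that $Q$ is unbalanced, that $D=\rho$, or that one of the approximations used is at distance $\rho$.

*Step 1: the space $W$ avoids small sets.* Let $\mathfrak B$ be the Hamming ball of radius $q^{94}$ about $0$. Condition on $\mathcal F$ and sample the sites independently. For an affine space $A$ of dimension $u\le m/100$ and $|J|=j\ge1$, we have
$$\Pr[\omega(J)\in A+\mathfrak B]\le\max\{2^{u/q^5}N^{-j/4},\ 2^{-0.97m}\}.\tag{7}$$
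Indeed, a random set of $v\le0.99m$ rows misses the support of a given element of $\mathfrak B$ with probability at least $2^{-v/q^5}$. By (4), the restriction of $\omega(J)$ to these rows lies in that of $A$ with probability at most $2^{u-v}+N^{-j/3}$. Now take $v=\min\{u+\lceil\frac j3\log N\rceil,\lfloor0.99m\rfloor\}$.

By (7), we may assume that $\omega(J)\notin\mathfrak B$ for every nonempty $J$.

For $\ell=1,2,4,\dots$, up to $O(\tau)$, let $\Lambda^\ell$ consist of the $2^\ell$ most likely values of $y_1$ given $\sigma$. Put $j_\ell:=\lceil20\ell/\log N\rceil$. Given a space $U$ spanned by at most $2\rho$ elements of $\Lambda^\ell$, a *chain* is a sequence of disjoint sets $J_1,J_2,\dots$, each of size at least $j_\ell$, such that
$$\omega(J_i)\in\Lambda^\ell+U+V+\operatorname{span}(\omega_l:l\in J_1\cup\dots\cup J_{i-1})+\mathfrak B.$$
As long as the earlier sets have total size less than $\rho\ell$, (7) bounds the conditional probability of this condition by $\max\{N^{-0.15|J_i|},2^{-0.96m}\}$. Summing over the sets, a chain of total size at least $\rho\ell$ exists with probability at most $N^{-\rho\ell/20}$. There are at most $2^{4\rho\ell}$ spaces $U$. So we may assume that no such chain exists, for any $\ell$ and $U$.

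*Step 2: a second minor reveals $W$.* The word $c^p+c^{p'}$ splits exactly the sites $p$ and $p'$. Exchange $a_p$ with the coordinate of $p'$ at which this word has the same value. This switch is an involution on admissible frames. Performing it successively on the pairs $(p_l,p'_l)$ therefore gives a matrix $G'$ with the same law as $G$.

For $i\in S$, the new basic word has even weight on each switched quadruple. It thus has the form $c^i+\sum_l\Gamma_{il}(c^{p_l}+c^{p'_l})$. So $G_m+G'_m=\Gamma\Omega^{\mathsf T}$, where $\Omega$ has columns $\omega_l$.

If $\lambda^{\mathsf T}\Gamma=0$, then $\sum\lambda_ic^i$ is constant on the old and new pairs of each quadruple, so $\lambda\perp W$. Hence $\Gamma$ has rank $t$, and the symmetric matrix $G_m+G'_m$ has column space $W$.

Let $Z'$ approximate $G'_{m+n_0}$ as $Z$ approximates $G_{m+n_0}$. Let $I^*\subseteq S$ consist of $I$ and all indices in $S$ deleted in these two approximations. Then $|I^*|=O(q^{93})$. We work modulo $\mathbb F_2^{I^*}$, where the $\omega_l$ remain independent.

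Let $\widetilde W$ be the column space of $Z+Z'$ on $(S\setminus I^*)^2$, and let $r_0<2\rho$ be the sum of the two distances. Both $W$ and $\widetilde W$ have codimension at most $r_0$ in $W+\widetilde W$. For regular $l$ we have $y_l\in W+V$. So
$$W^+:=\widetilde W+\operatorname{span}(y_l:l\text{ regular})$$
is obtained from $\widetilde W$ by adding $O(\rho)$ elements of $\Lambda+\Lambda$. We describe $Z,Z',\sigma,I^*$, the regular indices and $W^+$, at a cost of $(2+4\delta+O(\varepsilon))sm$ bits.

The image of $W^+$ modulo $W+V$ has dimension at most $r_0$. Choosing generators in order of likelihood gives nested spaces $U^\ell$, each spanned by at most $r_0$ elements of $\Lambda^\ell$, such that $\Lambda^\ell\cap W^+\subseteq W+V+U^\ell$. Let $U$ be the largest of them.

For each $\ell$, take a maximal chain for $U^\ell$. Let $W_1$ be spanned by the $O(\rho\tau)$ vectors $\omega_l$ that occur in these chains. By maximality, each element of $\Lambda^\ell\cap W^+$ is congruent modulo $U+V+W_1$ to some $\omega(J)$ with $|J|<j_\ell$. So $\Lambda^\ell\cap W^+$ meets at most $(m+1)^{j_\ell-1}\le2^{\varepsilon\ell}$ classes.

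Let $U_1$ be spanned by those sums of four elements of $\Lambda$ that lie in $U+V+W_1$. It defines the same classes on $\Lambda+\Lambda$, and it is specified by $O(\rho\tau^2)$ bits. The least $\ell$ with $y_l\in\Lambda^\ell$ has expectation $O(s)$. Therefore all the regular $y_l$ can be described modulo $U_1$ at a further cost of $O(\varepsilon sm)$.

*Step 3: reducing the dimension of $U_1$.* Put $L=\lceil1/\varepsilon\rceil$. Carry out the constructions of Steps 1 and 2 for $L$ disjoint samples, of which the first is ours. Let $W_1,\dots,W_L$ be the resulting spaces. By (7), we may assume that no nonempty sum of at most $q^{15}$ of the $Lt$ vectors $\omega$ lies in $\mathfrak B$.

The sum of the $W_j$ is then direct. A random choice shows that there is a set $A$ of $q^{23}$ rows, disjoint from all the sets $I^*$, such that restriction to $A$ is injective on $\bigoplus W_j$. Choose $A$ uniformly among such sets, and restrict all vectors to it.

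Let $U_0$ be the sum of $V$ and the $L$ spaces $U$. Let $U_2$ be the sum of $U_0$ and the projections of $U_0\cap\bigoplus W_j$ onto each $W_j$. Then $\dim U_2\le(L+1)\dim U_0$, and the images of the $W_j$ modulo $U_2$ are independent.

The set $A$ and these restricted spaces are specified by a string $\zeta$ of $O(q^{38})$ bits. Let $\bar y$ be the image of $x_p+x_{p'}$ in $\mathbb F_2^A/U_2$, for a fresh pair of sites. The chain rule gives
$$\sum_{j=1}^L\mathbf H(\bar y\mid\bar y\bmod W_j,\ \sigma,\zeta)\le\mathbf H(\bar y\mid\sigma,\zeta)=O(s).$$
By symmetry, each term is $O(\varepsilon s)$.

Apply Lemma 1.1 to the code length associated with the term $j=1$, truncated at $|A|$. A fresh pair differs from an independent uniform pair by $O_\varepsilon(m/N)$ in total variation, and the sampling error is $O(q^{23+38}/t)=o(1)$. So the regular $\bar y_l$ cost a further $O(\varepsilon sm)$ bits.

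We now know the regular $y_l$ modulo $U_3:=\{v\in U_1:v|_A\in U_2\}$. Since restriction to $A$ is injective on $W_1$,
$$\dim U_3\le\dim U_2+\dim(U+V),$$
and the right side has expectation $O_\varepsilon(R)$.

*Step 4: separating the two summands.* Let $\Xi$ consist of $\sigma,I^*,U_3$ and the vectors $x_p$ of $r$ fresh sites. By the chain rule, for some fixed $r\le q^{30}$, two further fresh vectors $x,x'$ satisfy $\mathbf I(x;x'\mid\Xi)=O(q^{-29})$. The $r$ vectors cost $o(m)$ bits.

Apply (F2) to the conditional law of $x$ modulo $U_3$. This gives a space $U_4\supseteq U_3$, determined by $\Xi$, with $\mathbb E\dim U_4=O_\varepsilon(R)$. Bars now denote classes modulo $U_4$.

By Pinsker's inequality, the conditional law of $(x,x')$ is on average within $O(q^{-14})$ of the product of its marginals. Since $\log|\Lambda|=O(q^{11})$, this changes the entropy of the sum by $O(1)$. Hence
$$\mathbf H(\bar x\mid\bar x+\bar x',\Xi)=O(\varepsilon s).$$

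Let $g_l$ be the corresponding code length for the pair $l$, and put $\ell_p:=\log(1/\Pr[x_p\mid\sigma])$. Given their sum, the two classes can be encoded in $\min\{g_l,\ell_{p_l},\ell_{p'_l}\}+O(1)$ bits. This minimum is at most
$$\min\{g_l,q^5\}+\ell_{p_l}\,\mathbb 1[\ell_{p'_l}>q^5].$$

For the first term, add the $r$ fresh sites to $\mathcal F$ and apply Lemma 1.1. The pair $(I^*,U_3)$ is specified by $O(q^{94})$ bits, so the expected average of this term is $O(\varepsilon s)+O(q^{99}/t)$.

For the second term, let $\bar\ell$ be the mean of $\ell_p$ over the available sites, given $\mathcal F$. Discard the event $\bar\ell>q^4$, which has probability $O(1/\rho)$. Outside it, the term has conditional expectation at most $2\bar\ell^2/q^5\le2\bar\ell/q$.

At a further cost of $O(\varepsilon sm)$, we have thus described the columns of all regular pairs modulo $U_4+V+\mathbb F_2^{I^*}$. Delete the rows $I^*$ and the columns of the other pairs, and use $Z$ on $S\times S$. By property 3 of Lemma 5.2, the expected distance is $O_\varepsilon(R)$. ∎

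We now bound the entropy of the same block from below.

**Lemma 6.2.** *Suppose $q\le R_1=O_\varepsilon(q^{3/2})$, and let $Z$ be an $R_1$-approximation of $G_{S,\Sigma}$ with $\mathbf H(Z)\le3sm$. There is $K_1=O_\varepsilon(1)$ such that*
$$\mathbf H(Z)+O(\varepsilon sm)\ \ge\ 2.06\,m\min_{m\le j\le m+2t}\frac{e(j,K_1R_1)}j.$$

*Proof.* Restrict $G$ to $\Sigma$. Take an independent uniform ordering $\pi$ of $\Sigma$, with initial segments $\Sigma_j$. Let $S_1,S_2$ be its first two blocks of $n_0$ sites. By exchangeability, we may let $Z$ approximate the rows $\Sigma_m$. Since $G+G^{\mathsf T}$ is fixed, $Z$ also yields an approximation of the columns $\Sigma_m$.

*Step 1: side information nearly determined by $Z$.* Write $h(R):=h_R(G_{\Sigma,[n_0]})$. As $h(R_1)\le3sm$, some $R_2=3^iR_1$ with $i\le3/\varepsilon$ satisfies $h(R_2)-h(3R_2)\le\varepsilon sm$. Let $\eta_1,\eta_2$ be $R_2$-approximations of the columns $S_1,S_2$, given by (F1).

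Resampling $\eta_i$ given $(Z,\pi)$ produces a $3R_2$-approximation, so $\mathbf I(\eta_i;Z\mid\pi)\ge h(3R_2)$. Apply Lemma 5.2 to $G$, the columns $S_1$ and $\eta_1$, with $R_2/\varepsilon$ in place of $R$. Then $\tau\le\varepsilon sm/(wR_1)$. For $\eta:=(S_1,S_2,\eta_1,\eta_2,\sigma)$ we obtain
$$\mathbf H(\eta\mid Z,\pi)=O(\varepsilon sm).\tag{8}$$

*Step 2: an approximation whose rows and columns have short descriptions.* Let $x$ be the matrix of the vectors $x_p$. Take a conditionally independent copy of the construction of $\eta$, given $\eta$. Write $F$ and $x^*$ for the copies of $G$ and $x$. Let $D^*$ be the sum, over both copies, of $D$ and the distances to $\eta_1$ and $\eta_2$. Then $\mathbb ED^*=O_\varepsilon(R_1)$.

Declare failure in any of the following cases:

- $D^*\ge\rho$;
- $\log(1/\Pr[x\mid\eta])>\varepsilon sm\rho/R_1$;
- some sum of at most $4\rho$ elements of $\Lambda$ has weight at least $q^{94}$ outside $S_1$, but less than $\delta q^{94}/10$ on $S_2$.

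Failure has probability $O_\varepsilon(R_1/\rho)$. For the second case, use $\mathbf H(x\mid\eta)=O(sm)$. For the third, $S_2$ is independent of $\Lambda$ given $S_1$, so Chernoff's bound and a union bound apply.

Otherwise, remove all deleted or exceptional sites of both copies. Let $S'_2$ and $\Sigma'$ be what remains of $S_2$ and of $\Sigma\setminus(S_1\cup S_2)$. Since $G+F$ is symmetric, $x+x^*$ has rank at most $D^*$ on $S'_2\times\Sigma'$.

Choose a column basis of this block. Add to each column of $x+x^*$ the combination of basis columns that makes it vanish on $S'_2$. Call the result $E$, restricted to $\Sigma'\times\Sigma'$. Its columns have weight less than $q^{94}$, and $G+F+E$ has rank $O(D^*)$ there. Consequently $M:=E+E^{\mathsf T}$ has rank $O(D^*)$.

At most $3q^{97}$ rows of $E$ have weight above $m/\rho$. Write $M=M_1+M_2$, where $M_1$ consists of these rows of $M$ and $M_2$ of the others. Put
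$$E^\circ:=E+M_1=E^{\mathsf T}+M_2,$$
extended by zero to $\Sigma\times\Sigma$. On failure, put $E^\circ=0$. Then $F+E^\circ$ is a $K_1R_1$-approximation of $G$, with $K_1=O_\varepsilon(1)$.

Let $\chi$ record whether failure occurs, the sets of sites just used, the basis columns, the diagonal of $E^\circ$, the column space of $M_1$ and the row space of $M_2$. The columns of $M_1$ are supported on $3q^{97}$ rows, and the rows of $M_2$ have weight at most $2m/\rho$. So $\chi$ costs $O(m\log m)$ bits given $\eta$.

Put $\Xi:=(\eta,F,x^*,\chi)$. Given $\Xi$, the matrix $E^\circ$ is determined by $x$. Its row or column of index $p$ is determined by $x_p$ and $O(\rho)$ further bits, so it costs $O(\tau)$.

Let $E^\circ_*$ denote the entries of $E^\circ$ with at least one index in $\Sigma_m$. We claim that
$$\mathbf H(E^\circ_*\mid Z,\Xi,\pi)=O(\varepsilon sm).\tag{9}$$
If $Z$ is at distance less than $\rho$, describe the rows and columns it deletes, at expected cost $O(wR_1\tau+m)$. On the remaining entries in $\Sigma'\times\Sigma'$, the matrix $Z+F+E^\circ$ has rank $O(\rho)$. It is therefore determined by $O(\rho)$ of its rows and columns. The transposed block is treated in the same way. If $Z$ is at distance $\rho$, which has probability at most $R_1/\rho$, describe all of $x$, unless failure has occurred. This proves (9).

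*Step 3: Han's inequality.* Put
$$z(j):=\mathbf H(\eta\mid\pi)+\mathbf H(\chi\mid\eta)+\mathbf H(E^\circ_{\Sigma_j,\Sigma_j}\mid\Xi,\pi).$$
Since $(F,x^*)$ is independent of $G$ given $\eta$, we have $z(j)\ge e(j,K_1R_1)$.

The order of the sites outside $S_1\cup S_2$ is uniform given $(E^\circ,\Xi)$. Condition on $\Xi$, $\pi$ and $E^\circ_{\Sigma_j,\Sigma_j}$, where $j\geq m$. By Han's inequality, the entries between the site in position $j+1$ and $\Sigma_m$ have entropy at least $a_j(z(j+1)-z(j))$, where
$$a_j:=\frac{m-2n_0}{j-2n_0}\ge(1-2\delta)\frac mj.$$
Together with (8) and (9), this gives
$$\mathbf H(Z)+O(\varepsilon sm)\ge z(m)+\sum_{j=m}^{m+2t-1}a_j\big(z(j+1)-z(j)\big).$$

Since $a_m=1$ and the $a_j$ decrease, the right side is a nonnegative combination of the $z(j)$. It is therefore at least $(m+\sum a_j)\min_jz(j)/j$. Finally,
$$m+\sum a_j\ge\big(1+(1-2\delta)\ln2.9-o(1)\big)m>2.06\,m.\qquad∎$$

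We have $2.004/2.06<0.98$, so for small $\varepsilon$ the two lemmas combine. Given $M$, take $s=e(M,R)/M$ and the largest $m$ with $m+n_0\le M$. Lemma 5.1 supplies the required lower bound on $s$. Thus:

**Proposition 6.3.** *There is an absolute constant $K\ge3$ with the following property. Suppose $2q^{100}\le M\le q^{101}/3$, $q\le R\le q^{3/2}$ and $e(M,R)\le qM$. Then some $M'\in[M/2,3M]$ satisfies*
$$\frac{e(M',KR)}{M'}\le0.98\,\frac{e(M,R)}M.$$

*Proof of Theorem A.* Let $c>0$ be a sufficiently small constant, and suppose that $T$ has $n$ vertices and $i(T)>n-n^c$. Put $k=\lceil n^c\rceil+1$. Proposition 2.1 and Lemma 2.2 give a pair $(C,P)$ of defect at most $k$, where $C$ has length $2N$ and distance at least $N^{0.9}$, with $n/2\le N\le n+1$. For large $n$ we have $\log^3N\le k\le q^{0.1}$.

Start with $M=\lfloor q^{100.5}\rfloor$ and $R=q$. By Proposition 4.2, $e(M,R)/M\le k^7\le q$. We can apply Proposition 6.3 successively
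$$r=\Big\lfloor\frac{\log q}{3\log K}\Big\rfloor$$
times, since $M$ and $R$ change by factors of at most $q^{1/3}$ in total. Lemma 5.1 then gives
$$0.98^r\,k^7\ge\tfrac1{100}\log N\ge1.$$
Hence $k\ge n^{c'}$, for an absolute constant $c'>0$ that does not depend on $c$. This is a contradiction when $c<c'$ and $n$ is large. ∎

## References

1. J. Ai, Triangular cutoff threshold for the inversion walk on tournaments and the state space of restricted inversions, arXiv:2603.01368.
2. N. Alon, E. Powierski, M. Savery, A. Scott, E. Wilmer, Invertibility of digraphs and tournaments, *SIAM J. Discrete Math.* 38 (2024), 327–347.
3. R. Ascoli, B. Frederickson, S. Frederickson, C. McFarland, L. Post, Almost all graphs are vertex-minor universal, arXiv:2602.09049.
4. G. Aubian, F. Havet, F. Hörsch, F. Klingelhoefer, N. Nisse, C. Rambaud, Q. Vermande, Problems, proofs, and disproofs on the inversion number, *Electron. J. Combin.* 32(1) (2025).
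5. N. Behague, T. Johnston, N. Morrison, S. Ogden, A note on inverting the dijoin of oriented graphs, arXiv:2404.10663.
6. H. Belkhechine, M. Bouaziz, I. Boudabbous, M. Pouzet, Inversion dans les tournois, *C. R. Math. Acad. Sci. Paris* 348 (2010), 703–707.
7. A. Bouchet, Isotropic systems, *European J. Combin.* 8 (1987), 231–244.
8. A. Cohen, D. Zakharov, Moderate-doubling sets in $\mathbb F_2^n$ intersect subspaces, arXiv:2512.19884.
9. W. T. Gowers, B. Green, F. Manners, T. Tao, On a conjecture of Marton, *Ann. of Math.* 201 (2025), 515–549.
10. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
11. C. T. Li, A. El Gamal, Strong functional representation lemma and applications to coding theorems, *IEEE Trans. Inform. Theory* 64 (2018), 6967–6978.
12. F. J. MacWilliams, Orthogonal matrices over finite fields, *Amer. Math. Monthly* 76 (1969), 152–164.
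13. J. Park, Dimension-free exponential entropy quotients over $\mathbb F_2$, arXiv:2610.38525.
14. P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, *Proc. SODA* (2012), 373–387.
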